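# Second-order asymptotics of minimal Green and Riesz energies on SO(3) and other closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán and Ferizović bounded the minimal Green energy of N points on SO(3) between $-4.394N^{4/3}$ and $-2.725N^{4/3}$, up to lower-order terms. We prove that it equals $cN^{4/3}+O(N^{9/7}\log N)$, with $-4.2434<c<-4.2303$. We also prove a two-term expansion of the minimal Riesz 3-energy. Both follow from a general theorem, which covers the Green energy of every closed manifold of dimension $d\ge3$ and the Riesz $s$-energy, $0<s\le d$, of every homogeneous submanifold of Euclidean space. Our estimate of $c$ also raises the lower bound for the ground state energy of three-dimensional jellium from $-1.4508$ to $-1.4487$.

## 1. Introduction

For a kernel $K$ and a finite set $X$, let $E_K(X)=\sum_{x\ne y\in X}K(x,y)$, summed over ordered pairs. Let $\mathcal E_K(N)$ be its infimum over $N$-point sets. For $K=|x-y|^{-s}$ we write $\mathcal E_s(N)$. Manifolds are smooth, closed and connected, and $\omega=2\pi^{d/2}/\Gamma(d/2)$.

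### Previous results

The Green function of SO(3) with respect to Haar probability measure is $\mathcal G(x,y)=(\pi-t)\cot(t/2)-1$, where $t$ is the rotation angle of $x^{-1}y$. Riesz energies on SO(3) use the Frobenius norm. For $N=\binom{2L+3}{3}$, Beltrán and Ferizović [1] proved
$$-(4.393\ldots)N^{4/3}+O(N)\le\mathcal E_{\mathcal G}(N)\le-(2.725\ldots)N^{4/3}+O(N),$$
$$12\sqrt2\,\pi\,\mathcal E_3(N)\le N^2\log N+(2.432\ldots)N^2+o(N^2).$$

The best related results known to me are the following.

* Beltrán, de la Torre and Lizarte [2] extended the ion-sphere bound of Lieb and Narnhofer [3] to projective spaces. On $\mathrm{SO}(3)\cong\mathbb{RP}^3$ this raises the lower constant to $-4.2496\ldots$.
* The ion-sphere bound for jellium is $e_{\rm Jel}\ge-\frac9{10}(4\pi/3)^{1/3}=-1.45079\ldots$. Pálsson's recent Lieb–Oxford inequality [4] improves it by about $5\cdot10^{-23}$. The body-centred cubic (BCC) lattice gives $e_{\rm Jel}\le-1.44423\ldots$.
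* On general manifolds of dimension $d\ge3$, Steinerberger [5] bounded the Green energy below by $-CN^{2-2/d}$. On homogeneous submanifolds, Beltrán, Giannitsi, Hardin and Matzke [6] showed that the second term of $\mathcal E_s(N)$, $0<s<d$, lies between two negative multiples of $N^{1+s/d}$.
* A second-order *coefficient* is known to exist for flat tori when $0<s<d$ [7], for confined Euclidean systems when $d-2\le s<d$ [8], and for the logarithmic energy on $\mathbb S^2$ [9]. For Riesz energies on spheres its existence was conjectured in [10, 11]. The conjectured upper bound for $s=d=2$ is proved in [12].

### New results

A *periodic configuration* is a set $Y=\{y_1,\dots,y_n\}+\Lambda\subset\mathbb R^d$, where $\Lambda$ is a lattice of covolume $n$ and the $y_i$ are distinct modulo $\Lambda$. Thus $Y$ has density one. The series
$$\zeta_Y(s)=\frac1n\sum_{i}\sum_{y\in Y\setminus\{y_i\}}|y-y_i|^{-s}$$
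continues to $\operatorname{Re}s>0$, with a single pole at $s=d$, of residue $\omega$ (see §5). Put $\zeta_Y^*(s)=\zeta_Y(s)$ for $s<d$, and $\zeta^*_Y(d)=\lim_{s\to d}\big(\zeta_Y(s)-\frac{\omega}{s-d}\big)$. Define
$$C_{s,d}=\inf_Y\zeta_Y^*(s)\qquad(0<s\le d).$$

**Theorem 1.** On SO(3), for all $N\ge2$,
$$\mathcal E_{\mathcal G}(N)=c_{\mathcal G}N^{4/3}+O(N^{9/7}\log N),$$
$$12\sqrt2\,\pi\,\mathcal E_3(N)=N^2\log N+c_3N^2+O(N^{17/9}\log N).$$
The constants are $c_{\mathcal G}=\pi^{1/3}C_{1,3}$ and $c_3=\log\frac8{\pi^2}+\frac3{4\pi}C_{3,3}$. They satisfy
$$-4.2434<c_{\mathcal G}<-4.2303,\qquad 0.603<c_3<0.623 .$$

For the general statement, put
$$\beta=\min(s,1),\qquad\kappa=d-s+\beta,\qquad\delta=\frac{\beta}{(1+2\kappa)\max(d,3)}.$$

**Theorem 2.** The constants $C_{s,d}$ are finite. Let $M$ be a Riemannian manifold of dimension $d$ and volume $V$.

(a) Let $d\ge3$, and let $G$ be the mean-zero Green function, so that $-\operatorname{div}\nabla G(\cdot,y)=\delta_y-1/V$. Then
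$$\mathcal E_G(N)=\frac{C_{d-2,d}}{(d-2)\,\omega\,V^{1-2/d}}N^{2-2/d}+O\big(N^{2-\frac2d-\frac1{7d}}\log N\big).$$

(b) Let $M\subset\mathbb R^D$ be a submanifold on which a group of Euclidean isometries acts transitively. For $0<s<d$,
$$\mathcal E_s(N)=\frac{N^2}{V^2}\iint_{M\times M}\frac{dx\,dy}{|x-y|^s}+\frac{C_{s,d}}{V^{s/d}}N^{1+s/d}+O(N^{1+s/d-\delta}\log N).$$

(c) For $M$ as in (b), put $J=\lim_{\eta\to0}\big(\int_{|x-y|>\eta}|x-y|^{-d}dy+\omega\log\eta\big)$. Then
$$\mathcal E_d(N)=\frac{N^2}{V}\Big(\frac\omega d\log\frac NV+J+C_{d,d}\Big)+O(N^{2-\delta}\log N).$$

For $M=\mathbb S^d$, this proves the existence assertion of the conjectures of Kuijlaars–Saff and Brauchart–Hardin–Saff [10, 11] for all $d$ and all $0<s\le d$.

**Theorem 3.** We have $-2.8973<C_{1,3}<-2.8884$ and $0.603<\log\frac8{\pi^2}+\frac3{4\pi}C_{3,3}<0.623$.

**Corollary 4.**

(a) The ground state energy per particle of three-dimensional jellium at unit density satisfies $e_{\rm Jel}>-1.44865$.

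(b) For $d=8,24$ and $0<s\le d$, we have $C_{s,d}=\zeta^*_\Lambda(s)$, where $\Lambda$ is the $E_8$ or the Leech lattice. The same holds for $d=2$ and the triangular lattice of covolume one, given its universal optimality (the main result of the preprint [13]).

Part (a) closes about a third of the gap between the ion-sphere and BCC values. I do not determine $C_{1,3}$ or $C_{3,3}$ in closed form. For $C_{1,3}$, Wigner's crystallization conjecture predicts the BCC value.

### Method

We compare every manifold with one Euclidean problem, for the screened potential $t^{-s}e^{-(t/\ell)^\beta}$. The part of $t^{-s}$ removed by screening is positive definite, which gives the lower bound. The screening factor is also the probability that two points lie in the same cell of a random partition, which gives the matching upper bound.

Several ingredients are borrowed. Heat-kernel smoothing is Elkies' idea, used in [1]. Averaging over partitions, and gluing independent processes of constant intensity, are familiar from the Graf–Schenker inequality and the uniform electron gas [14, 15, 16]. The random partitions are classical: Poisson hyperplanes and Matheron's dead leaves model. Section 6 is a linear programming bound in the style of Cohn–Elkies and Cohn–Kumar [17, 18].

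## 2. Setting

In §§2–5, $M$ has volume one and $0<s\le d$. Constants $C$ and implied constants depend only on $M$, $s$ and the kernel.

Let $\varrho$ be either the geodesic distance $\operatorname{dist}$ or the chordal distance of an isometric embedding. In both cases $\varrho$ is comparable to $\operatorname{dist}$, and $\varrho=\operatorname{dist}\cdot(1+O(\operatorname{dist}))$. Uniformly in $x$ and $t>0$,
$$\operatorname{vol}\{y:\varrho(x,y)<t\}=\tfrac\omega d\,t^d+O(t^{d+1}).\tag{1}$$
Put $d\nu(r)=\frac2{\Gamma(s/2)}r^{-s-1}dr$ on $(0,\infty)$, so that $t^{-s}=\int e^{-t^2/r^2}d\nu(r)$.

### 2.1 Admissible kernels

Call $K$ *admissible* if $K=c+\int k_r\,d\nu(r)$ off the diagonal, where $c$ is a constant and the following hold.

* **(K1)** The $k_r$ are continuous positive semidefinite kernels, bounded uniformly in $r$. They are nonnegative for $r\le1$, and $m_r=\int k_r(x,y)\,dy$ does not depend on $x$.
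* **(K2)** $|k_r-e^{-\varrho^2/r^2}|\le C(r^2+\varrho^2)e^{-\varrho^2/r^2}+Cr^{d+1}$. For $r>1$ this is automatic.
* **(K3)** $|K-\varrho^{-s}|\le C\varrho^{1-s}$.

We use three examples.

*Riesz kernels.* For $M$ as in Theorem 2(b), take $\varrho=|x-y|$, $k_r=e^{-\varrho^2/r^2}$ and $c=0$. Homogeneity makes $m_r$ independent of $x$.

*Green kernels.* Take $\varrho=\operatorname{dist}$, let $p_t$ be the heat kernel, and put
$$k_r=(\pi r^2)^{d/2}\big(p_{r^2/4}-\mathbf 1_{r>1}\big).\tag{2}$$
The Minakshisundaram–Pleijel expansion [19, Ch. 2] states that for every $k$, uniformly on $M\times M$ and for $t\le1$,
$$p_t=(4\pi t)^{-d/2}e^{-\varrho^2/4t}\sum_{j\le k}t^ju_j+O(t^{k-d/2}),$$
with bounded $u_j$ and $u_0=1+O(\varrho^2)$. This gives (K2). Together with positivity of $p_t$ and its spectral expansion, it also gives (K1).

Let $s=d-2\ge1$. Since $G=\int_0^\infty(p_t-1)\,dt$, the substitution $t=r^2/4$ gives $(d-2)\omega\,(G+\frac14)=\int k_r\,d\nu$. Integrating (K2) over $r\le1$ gives (K3), because $r^{1-s}(1+\varrho^2/r^2)e^{-\varrho^2/r^2}\le C\varrho^{1-s}$. So $K=(d-2)\omega G$ is admissible.

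*Periodic Riesz kernels.* On a flat torus use (2) with any $s\in(0,d]$. Here $k_r$ is a periodized Gaussian, minus its mean when $r>1$. Differentiating under the integral shows that $\int(k_r-e^{-\varrho^2/r^2})\,d\nu$ is Lipschitz near the diagonal. Let $-c$ be its value on the diagonal. Then (K3) holds.

For an admissible $K$, define $I$ and $A$ by
$$I=\iint K,\qquad A(\lambda)=I\qquad(s<d),$$
$$I=\lim_{\eta\to0}\Big(\iint_{\varrho>\eta}K+\omega\log\eta\Big),\qquad A(\lambda)=I+\frac\omega d\log\lambda\qquad(s=d).$$
The limit exists by (1) and (K3). We study
$$R(N)=N^{-1-s/d}\big(\mathcal E_K(N)-A(N)N^2\big).$$

### 2.2 Screening

For $a>0$ put $h_a(t)=e^{-(t/a)^\beta}$ and $v_a(t)=t^{-s}h_a(t)$. Then
$$t^{-s}-v_a(t)=t^{\beta-s}\int_0^{a^{-\beta}}e^{-ut^\beta}du\le a^{-\beta}t^{\beta-s}.\tag{3}$$
Since $\beta\le\min(s,1)$, both $v_a$ and $t^{-s}-v_a$ are completely monotone functions of $t^2$ that vanish at infinity. By Bernstein's theorem and uniqueness of Laplace transforms, $\nu=\nu_a+\nu_a'$ with positive measures such that
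$$v_a(t)=\int e^{-t^2/r^2}d\nu_a(r),\qquad t^{-s}-v_a(t)=\int e^{-t^2/r^2}d\nu_a'(r).$$
Integrate the first identity against $t^{p-1}dt$. Average the second over a ball of radius $t$ in $\mathbb R^d$, and use (3). This gives
$$\int r^p\,d\nu_a=C_p\,a^{p-s}\quad(p>s),\qquad\int\min\{1,(r/t)^d\}\,d\nu_a'(r)\le Ca^{-\beta}t^{\beta-s}.\tag{4}$$

For $s<d$ let $b(a)=\int_{\mathbb R^d}v_a(|u|)\,du=b(1)a^{d-s}$. For $s=d$ let
$$b(a)=\lim_{\eta\to0}\Big(\int_{|u|>\eta}v_a(|u|)\,du+\omega\log\eta\Big)=b(1)+\omega\log a.$$
Integrating by parts with (1), and using $\int_0^\infty t^{d+1}|v_a'(t)|\,dt=Ca^{d+1-s}$, we get in both cases
$$\iint\big(K-v_a(\varrho)\big)=I-b(a)+O(a^{d+1-s}).\tag{5}$$

### 2.3 The Euclidean problem

For large $\ell$ put
$$\varepsilon=\ell^{-\kappa},\qquad T=\ell/\varepsilon,\qquad N_\ell=(\ell/\varepsilon^2)^d,\qquad\alpha=\ell^{-\beta d/\max(d,3)}.$$
Then $\varepsilon\ell^{d-s}=\ell^{-\beta}\le\alpha$ and $\varepsilon^d\le\alpha^3$.

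Suppose $\lambda\ge N_\ell$ and $a\lambda^{1/d}=\ell(1+O(\varepsilon))$. Then
$$a\le C\varepsilon^2,\qquad\lambda^2\varepsilon a^{d-s}\le C\lambda^{1+s/d}\ell^{-\beta},\tag{6}$$
and (5), with the scaling of $b$, gives
$$\lambda^2\iint\big(K-v_a(\varrho)\big)=A(\lambda)\lambda^2-\lambda^{1+s/d}\big(b(\ell)+O(\ell^{-\beta})\big).\tag{7}$$

A *process* is a random finite set $\xi$. It has *intensity* $\lambda$ if $\mathbb E\sum_{u\in\xi}\delta_u$ is $\lambda$ times the volume measure. Its *pair measure* is $\mathbb E\sum_{u\ne u'\in\xi}\delta_{(u,u')}$. *Thinning* means keeping each point $u$ independently with some probability $p(u)$. This multiplies the intensity by $p(u)$ and the pair measure by $p(u)p(u')$.

Let $B_T\subset\mathbb R^d$ be the ball of radius $T$ about $0$. Define
$$W_\ell=\inf_\xi\frac1{|B_T|}\,\mathbb E\sum_{u\ne u'\in\xi}v_\ell(|u-u'|),\qquad e_\ell=W_\ell-b(\ell),$$
where $\xi$ ranges over processes of intensity one in $B_T$. These numbers depend only on $s,d,\ell$. A uniformly translated copy of $\mathbb Z^d$ shows that
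$$0\le W_\ell\le C\ell^{d-s}\log\ell.\tag{8}$$

**Proposition 5.** Let $K$ be admissible, $\ell$ sufficiently large, and $N\ge N_\ell$. Then
$$R(N)\ge e_\ell-C\ell^{-\beta}\log\ell.\tag{9}$$
If in addition $A(N)\ge0$, or if $N$ is sufficiently large in terms of $\ell$, then
$$R(N)\le e_\ell+C(1+|e_\ell|)\,\alpha\log\ell.\tag{10}$$

Both proofs use *random charts* $\Phi=\exp_z\circ\,U$, where $z\in M$ is uniform and $U:\mathbb R^d\to T_zM$ is a uniformly random linear isometry. There is $\theta=1+C\varepsilon$ such that, on $B_{2\varepsilon}$, the Jacobian of every such chart and all ratios $\varrho(\Phi u,\Phi u')/|u-u'|$ lie in $[\theta^{-1},\theta]$.

## 3. The lower bound (9)

Let $X\subset M$ have $N$ points. Put
$$\mu=N/\theta,\qquad\tau=T\mu^{-1/d}\le2\varepsilon,\qquad a=\theta\ell\mu^{-1/d}.$$
Then (6) and (7) hold with $\lambda=N$. Split $K=K_a+K_a'$, where $K_a=\int k_r\,d\nu_a$ and $K_a'=c+\int k_r\,d\nu_a'$.

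**The short-range part.** For a random chart $\Phi$, consider the process $\{u\in B_\tau:\Phi u\in X\}$. Its intensity measure is rotation invariant. It gives the shell $t_1<|u|<t_2$ the mass
$$\sum_{x\in X}\operatorname{vol}\{z:t_1<\operatorname{dist}(z,x)<t_2\}.$$
So it has a density lying between $N/\theta$ and $N\theta$.

Thin this process to intensity $\mu$ and call the result $\xi$. Then $\mu^{1/d}\xi$ is a competitor for $W_\ell$, so
$$\mathbb E\sum_{u\ne u'\in\xi}v_{a/\theta}(|u-u'|)\ge\mu^{1+s/d}|B_\tau|\,W_\ell.$$
We have $v_{a/\theta}(|u-u'|)\le\theta^sv_a(\varrho(\Phi u,\Phi u'))$. A given pair of points of $X$ lies in $\Phi(B_\tau)$ with probability at most $\theta|B_\tau|$, and never if its distance exceeds $4\varepsilon$. Hence
$$\sum_{x\ne y\in X}v_a(\varrho(x,y))\,\mathbf 1_{\operatorname{dist}(x,y)\le4\varepsilon}\ge(1-C\varepsilon)N^{1+s/d}W_\ell.\tag{11}$$

For every $r>0$,
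$$k_r\ge(1-C\varepsilon)e^{-\varrho^2/r^2}\mathbf 1_{\operatorname{dist}\le4\varepsilon}-Cr^{d+1}-C(r/\varepsilon)^{2d+2}.$$
For $r\le\varepsilon$ this follows from (K2) and $k_r\ge0$. For $r>\varepsilon$ it follows from boundedness. By (4) and $a\le C\varepsilon^2$, the last two terms have $\nu_a$-integral $O(a^{d+1-s})$. So (11), (6) and (8) give
$$E_{K_a}(X)\ge N^{1+s/d}\big(W_\ell-C\ell^{-\beta}\log\ell\big).\tag{12}$$

**The long-range part.** By (K1), (K2) and (1), $\iint|k_r-e^{-\varrho^2/r^2}|\le Cr^{d+1}$ for all $r$. Hence $m_r\le Cr^d$, and by (4),
$$\iint|K_a-v_a(\varrho)|\le Ca^{d+1-s}.\tag{13}$$

Apply positive semidefiniteness of $k_r$ to the measure $\sum_{x\in X}\delta_x-N\operatorname{vol}$. This gives $E_{k_r}(X)\ge N^2m_r-CN$. For $r\le1$ we also have $E_{k_r}(X)\ge0\ge N^2m_r-CN^2r^d$. Thus
$$E_{k_r}(X)\ge N^2m_r-CN\min\{1,Nr^d\}.$$
Integrate against $\nu_a'$ and use (4) with $t=N^{-1/d}$. The constant $c$ adds an error $O(N)$, which is absorbed because $N^{-s/d}\le\ell^{-\beta}$. We obtain
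$$E_{K_a'}(X)\ge N^2\iint K_a'-CN^{1+s/d}\ell^{-\beta}\ge A(N)N^2-N^{1+s/d}\big(b(\ell)+C\ell^{-\beta}\big),$$
where the last step uses (13), (6) and (7). Adding (12) proves (9). ∎

## 4. The upper bound (10)

### Step 1. Decorrelation

Choose a process $\xi$ of intensity one in $B_T$ whose pair measure $\Sigma$ satisfies
$$\int v_\ell(|u-u'|)\,d\Sigma\le|B_T|\,W',\qquad W':=W_\ell+\ell^{-\beta}.$$

By Bernstein's theorem there is a finite random variable $S\ge0$ with $\mathbb Ee^{-St}=h_\ell(t)$. Given $S$, take a stationary isotropic Poisson process of hyperplanes, normalized so that a segment of length $t$ meets $St$ of them on average. It cuts $B_T$ into finitely many cells. Two points $u,u'$ lie in the same cell with probability $h_\ell(|u-u'|)$.

Fill each cell with the restriction of an independent copy of $\xi$. The resulting process $\xi'$ has intensity one and pair measure
$$h_\ell(|u-u'|)\,d\Sigma+\big(1-h_\ell(|u-u'|)\big)\,du\,du'.\tag{14}$$

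### Step 2. Transfer to $M$

Put
$$\lambda=(1+\alpha)N,\qquad\mu=\theta\lambda,\qquad\tau=T\mu^{-1/d}\le\varepsilon,\qquad a=\theta^{-1}\ell\mu^{-1/d}.$$
Then (6) and (7) hold, and $a/\tau\le\varepsilon$.

Take independent random charts $\Phi_1,\Phi_2,\dots$ with centres $z_j$, and independent copies $\xi'_j$ of $\xi'$. Condition on the charts. The process $\Phi_j(\mu^{-1/d}\xi_j')$ has intensity at least $\lambda$ on the geodesic ball $B(z_j,\tau)$. Thin it to a process $X_j$ of intensity exactly $\lambda$. By (14), the pair measure of $X_j$ has the form $\Pi_j+\lambda^2(1-H_j)\,dx\,dy$, where $\Pi_j$ is a positive measure and
$$h_a(\varrho)\le H_j\le1,\qquad\int\varrho^{-s}d\Pi_j\le\theta^s\mu^{1+s/d}|B_\tau|\,W'.$$
Both $H_j$ and $\Pi_j$ depend only on $\Phi_j$.

Let $D_j=B(z_j,\tau)\setminus\bigcup_{i<j}B(z_i,\tau)$. Almost surely, finitely many of these sets partition $M$. Put $X=\bigcup_j(X_j\cap D_j)$. Given the charts, these pieces are independent and have intensity $\lambda$. So $X$ has intensity $\lambda$ and pair measure $\Pi+\lambda^2(1-H)\,dx\,dy$, where
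$$\Pi=\mathbb E\sum_j\mathbf 1_{D_j\times D_j}\Pi_j,\qquad H=\mathbb E\sum_j\mathbf 1_{D_j\times D_j}H_j.$$
Both are supported where $\operatorname{dist}\le2\tau$.

A given point avoids the first $j-1$ balls with probability at most $(1-|B_\tau|/\theta)^{j-1}$, independently of $\Phi_j$. Summing over $j$ gives
$$\int\varrho^{-s}d\Pi\le(1+C\varepsilon)\lambda^{1+s/d}W'.\tag{15}$$
By (K3), a bound of the same form holds for $\int K\,d\Pi$.

Two points $x,y$ lie in the same $D_j$ exactly when the first ball containing either of them contains both. This has probability
$$\frac{\operatorname{vol}(B(x,\tau)\cap B(y,\tau))}{\operatorname{vol}(B(x,\tau)\cup B(y,\tau))}\ge1-C\frac{\varrho(x,y)}\tau.$$
Indeed, if $t=\operatorname{dist}(x,y)\le\tau$, the symmetric difference lies in the shell $B(x,\tau+t)\setminus B(x,\tau-t)$, of volume $O(t\tau^{d-1})$. For $t>\tau$ the bound is trivial when $C$ is large.

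With (K3), it follows that $KH\ge v_a(\varrho)(1-C\varrho/\tau)$ everywhere. Also $\iint\varrho\,v_a(\varrho)\le Ca^{d+1-s}$ by (1). Therefore
$$\iint K(1-H)\le\iint\big(K-v_a(\varrho)\big)+C\varepsilon a^{d-s}.$$
Combining this with (15) and (6)–(8), we get
$$\mathbb E\,E_K(X)\le A(\lambda)\lambda^2+\lambda^{1+s/d}\big(e_\ell+C\ell^{-\beta}\log\ell\big).\tag{16}$$

### Step 3. Fixing the number of points

Let $n=\#X$, so that $\mathbb En=\lambda$. By (15) and (8), the total mass of $\Pi$ satisfies
$$\|\Pi\|\le(2\tau)^s\int\varrho^{-s}d\Pi\le CNT^s\ell^{d-s}\log\ell\le CNT^d\log\ell.$$
Moreover,
$$\lambda^2-\lambda\le\mathbb E\,n(n-1)\le\lambda^2+\|\Pi\|.\tag{17}$$
Since $T^d\le\varepsilon^dN\le\alpha^3N$, we get $\operatorname{Var}n\le CN^2\alpha^3\log\ell$. Chebyshev's inequality then gives $\mathbb P(n<N)\le C\alpha\log\ell$. Using this and (17),
$$q:=\frac{\mathbb E[n(n-1)\mathbf 1_{n\ge N}]}{N(N-1)}=1+O(\alpha\log\ell).$$

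Put $F(k)=\mathcal E_K(k)-A(N)k(k-1)$. It has two properties.

* The ratio $F(k)/(k(k-1))$ is nondecreasing for $k\ge2$. This follows by averaging the energy over subsets of a configuration.
* For $k\le N$ we have $F(k)\ge-CN^{1+s/d}$. Indeed, (9) with one fixed $\ell$ shows that $R$ is bounded below. When $s=d$ we also use $k^2\log(N/k)\le N^2$.

Therefore
$$\mathbb EF(n)\ge qF(N)-CN^{1+s/d}\alpha\log\ell.$$

In the other direction, $\mathbb EF(n)\le\mathbb EE_K(X)-A(N)\,\mathbb En(n-1)$. By (17), replacing $\mathbb En(n-1)$ by $\lambda^2$ costs at most $A(N)\lambda$ if $A(N)\ge0$. Otherwise it costs at most $|I|\,\|\Pi\|$, which is $O(N)$ for fixed $\ell$. Under the hypothesis of (10), the cost is $O(N^{1+s/d}\alpha\log\ell)$ in either case. The same bound holds for $\lambda^2(A(\lambda)-A(N))$, which vanishes unless $s=d$. So (16) yields
$$qF(N)\le\lambda^{1+s/d}e_\ell+CN^{1+s/d}\alpha\log\ell.$$
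Finally, $N^{-1-s/d}F(N)=R(N)+A(N)N^{-s/d}=R(N)+O(\alpha\log\ell)$. This proves (10). ∎

## 5. Proof of Theorem 2

### Convergence

Proposition 5 with one fixed $\ell$ shows that $R$ is bounded. For large $\ell$, (9) then bounds $e_\ell$ above and (10) bounds it below. Hence
$$|R(N)-e_\ell|\le C\alpha\log\ell$$
whenever both parts of the proposition apply.

Let $N\to\infty$ and then $\ell\to\infty$. We find that $R(N)$ and $e_\ell$ converge to the same finite limit $e_\infty$, and that $|e_\ell-e_\infty|\le C\alpha\log\ell$. The limit depends only on $s$ and $d$.

For Green and Riesz kernels, $A(N)\ge0$ for all large $N$. We may therefore choose $\ell$ with $N_\ell=N$. Then $\alpha=N^{-\delta}$, and
$$R(N)=e_\infty+O(N^{-\delta}\log N).\tag{18}$$

### Identification of the limit

Let $Y=\{y_1,\dots,y_n\}+\Lambda$ be a periodic configuration, and put $w_k=|\frac1n\sum_je^{2\pi ik\cdot y_j}|^2$. For Schwartz functions $f$, Poisson summation gives
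$$f(0)+\frac1n\sum_i\sum_{y\in Y\setminus\{y_i\}}f(y-y_i)=\hat f(0)+\sum_{k\in\Lambda^*\setminus\{0\}}w_k\hat f(k).\tag{19}$$
Define
$$\Theta_Y(r)=\frac1n\sum_i\sum_{y\in Y\setminus\{y_i\}}e^{-|y-y_i|^2/r^2},\qquad Z_Y(s)=\int\big(\Theta_Y(r)-\pi^{d/2}r^d\mathbf 1_{r>1}\big)\,d\nu(r).$$
The bracket decays rapidly as $r\to0$, and by (19) it is bounded as $r\to\infty$. So $Z_Y$ is holomorphic for $\operatorname{Re}s>0$. With $\omega_s=2\pi^{d/2}/\Gamma(s/2)$, we have
$$\zeta_Y(s)=Z_Y(s)+\frac{\omega_s}{s-d}\tag{20}$$
for $s>d$, and this provides the continuation. In particular $\zeta_Y^*(d)=Z_Y(d)-\frac\omega2\psi(\frac d2)$, where $\psi=\Gamma'/\Gamma$.

Now let $K$ be the periodic Riesz kernel on $\mathbb R^d/\Lambda_0$, where $\Lambda_0$ has covolume one. Its constant is $c=-Z_{\Lambda_0}(s)$. For an $N$-point set $X$, put $L=N^{1/d}$ and $Y=L(X+\Lambda_0)$. Then
$$E_{k_r}(X)=N\big[\Theta_Y(Lr)-\pi^{d/2}(Lr)^d\mathbf 1_{r>1}\big]-N\big[\Theta_{\Lambda_0}(r)-\pi^{d/2}r^d\mathbf 1_{r>1}\big].$$
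Integrating against $\nu$ and adding $cN(N-1)$ gives
$$E_K(X)=cN^2+N^{1+s/d}\Big(Z_Y(s)+\omega_s\int_1^Lr^{d-s-1}dr\Big).$$

For $s<d$ we have $I=c+\omega_s/(d-s)$. For $s=d$, the terms with $r>1$ have mean zero, and unfolding those with $r\le1$ gives
$$I-c=\lim_{\eta\to0}\omega\Big(\int_\eta^\infty\frac{\Gamma(d/2,t^2)}{\Gamma(d/2)}\frac{dt}t+\log\eta\Big)=\frac\omega2\psi\Big(\frac d2\Big).$$
Here $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function, and the last step is an integration by parts. In both cases,
$$E_K(X)=A(N)N^2+\zeta_Y^*(s)N^{1+s/d}.\tag{21}$$

So on the torus $R(N)\ge C_{s,d}$ for all $N$, which gives $e_\infty\ge C_{s,d}$.

Conversely, given $Y=\{y_1,\dots,y_n\}+\Lambda$, take $\Lambda_0=n^{-1/d}\Lambda$. Since $Y$ is also $j\Lambda$-periodic, (21) gives $R(nj^d)\le\zeta_Y^*(s)$ for every integer $j\ge1$. Hence $e_\infty=C_{s,d}$.

Theorem 2 now follows from (18) by rescaling distances by $V^{-1/d}$. This multiplies $G$ by $V^{1-2/d}$ and the Riesz kernel by $V^{s/d}$. In case (c), the rescaled manifold has $I=J-\frac\omega d\log V$. ∎

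## 6. Proof of Theorem 3

Let $d=3$ and let $Y$ be a periodic configuration. Define positive measures on $(0,\infty)$ by
$$\sigma_1=\frac1n\sum_i\sum_{y\in Y\setminus\{y_i\}}e^{-\pi|y-y_i|^2}\delta_{\pi|y-y_i|^2},\qquad\sigma_2=\sum_{k\in\Lambda^*\setminus\{0\}}w_ke^{-\pi|k|^2}\delta_{\pi|k|^2}.$$
Let $\phi_p(x)=\int_0^\infty(1+u)^{p-1}e^{-xu}du$, a decreasing function of $x$.

Split $\zeta_Y=\int\Theta_Y\,d\nu$ at $r=\pi^{-1/2}$, apply (19) for larger $r$, and continue in $s$. This gives Ewald's formula
$$\pi^{-s/2}\Gamma(\tfrac s2)\,\zeta_Y(s)=\frac2{s-3}-\frac2s+S_s,\qquad S_s:=\int\phi_{s/2}\,d\sigma_1+\int\phi_{(3-s)/2}\,d\sigma_2.$$
In particular,
$$\zeta_Y(1)=-3+S_1,\qquad\log\frac8{\pi^2}+\frac3{4\pi}\zeta_Y^*(3)=c_0+\frac32S_3,\tag{22}$$
where $c_0=\log8-\frac12\log\pi-\frac32\psi(\frac32)-1=0.45234\ldots$.

**Lemma 6.** The measures $\sigma_1$ and $\sigma_2$ have the same mass $m$. Moreover,
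$$\int x\,d\sigma_1+\int x\,d\sigma_2=\tfrac32(1+m),\qquad m>0.22252.$$

*Proof.* For a polynomial $P(t)=\sum P_jt^j$, the Fourier transform of $P(4\pi|z|^2)e^{-\pi|z|^2}$ is $\widetilde P(4\pi|k|^2)e^{-\pi|k|^2}$ for another polynomial $\widetilde P$. By (19),
$$P(0)+\int P(4x)\,d\sigma_1=\widetilde P(0)+\int\widetilde P(4x)\,d\sigma_2.\tag{23}$$

Put $\mathcal BP(w)=\sum(2j+1)!!\,P_jw^j$. Then $\int_{\mathbb R^3}P(4\pi|z|^2)e^{-2\pi|z|^2/w}dz=(w/2)^{3/2}\mathcal BP(w)$. Parseval's identity against $e^{-\pi(2/w-1)|z|^2}$, for $0<w<2$, therefore gives
$$\mathcal B\widetilde P(2-w)=\mathcal BP(w).\tag{24}$$
Thus $\widetilde1=1$ and $\widetilde t=6-t$. Inserting these in (23) proves the equality of masses and the moment identity.

For the bound on $m$, take
$$P(t)=(t^2-64t+784)^2\,(t^3+23t^2+r_1t+r_0),$$
$$r_1=\frac{101124112}{221980}=455.55505\ldots,\qquad r_0=73r_1-29370=3885.519\ldots.$$
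Clearly $P\ge0$ on $[0,\infty)$. Its coefficients are
$$\begin{aligned}
P_7&=1,&P_3&=-128r_0+5664r_1-1693440,\\
P_6&=-105,&P_2&=5664r_0-100352r_1+14137088,\\
P_5&=r_1+2720,&P_1&=-100352r_0+614656r_1,\\
P_4&=r_0-128r_1+29920,&P_0&=614656r_0.
\end{aligned}$$
Write $\mathcal BP(1+w)=\sum_k(2k+1)!!\,Q_kw^k$, so that $Q_k=\sum_j\binom jk\frac{(2j+1)!!}{(2k+1)!!}P_j$. Then
$$\begin{aligned}
Q_6&=P_6+105P_7=0,\\
Q_4&=r_0-73r_1+29370=0,\\
Q_2&=3354r_0-22862r_1-2617132=0,\\
Q_0&=386065r_0+822843r_1+78631770.
\end{aligned}$$
So the even part of $\mathcal BP(1+w)$ is the constant $Q_0$, and (24) gives $\widetilde P=2Q_0-P$.

Since $P\ge0$, equation (23) now yields $P_0\le2Q_0-P_0+2Q_0m$. That is, $m\ge P_0/Q_0-1$. We have $P_0>2.388256\cdot10^9$ and $0<Q_0<1.953546\cdot10^9$, so $m>0.22252$. ∎

### Lower bound for $s=1$

Let $g(x)=\dfrac{4x+10}{4x^2+12x+3}$. Since $\sqrt x\,e^{-x}\phi_{1/2}(x)=\int_x^\infty u^{-1/2}e^{-u}du$, a direct computation gives
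$$\frac d{dx}\Big[\sqrt x\,e^{-x}(\phi_{1/2}-g)\Big]=-\frac{24\,e^{-x}}{\sqrt x\,(4x^2+12x+3)^2}<0.$$
The bracket vanishes at infinity, so $\phi_{1/2}\ge g$.

The function $g$ is convex on $x>0$, because its two poles are negative and have positive residues. Put $b=-g'(4)=684/13225$. The tangent line at $x=4$ and the AM–GM inequality give
$$\phi_{1/2}(x)\ge\tfrac{26}{115}-b(x-4),\qquad\phi_1(x)=\tfrac1x\ge2\sqrt b-bx.$$
By Lemma 6,
$$S_1\ge m\big(\tfrac{26}{115}+2\sqrt b+\tfrac52b\big)-\tfrac32b>0.10271.$$
Hence $C_{1,3}>-2.8973$ by (22).

### Lower bound for $s=3$

From $1+u\le e^u$ we get $\phi_0(x)\ge1/(x+1)$ and $\phi_{1/2}(x)\ge2/(2x+1)$. Integration by parts then gives
$$\phi_{3/2}(x)=\frac1x+\frac{\phi_{1/2}(x)}{2x}\ge\frac1x+\frac1{x(2x+1)}.$$
The right side is convex. Take its tangent at $x=5$, whose slope is $-b$ with $b=142/3025$. We get
$$\phi_{3/2}(x)\ge\tfrac{12}{55}-b(x-5),\qquad\phi_0(x)\ge2\sqrt b-b(x+1).$$
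By Lemma 6,
$$S_3\ge m\big(\tfrac{12}{55}+2\sqrt b+\tfrac52b\big)-\tfrac32b>0.1006.$$
Hence $c_0+\frac32S_3>0.6032$ for every $Y$.

### Upper bounds

For $s=1$ we use the classical Madelung constant of the BCC lattice, $\frac12\zeta_{\rm BCC}(1)=-1.44423\ldots$ [4, 20]. It gives $C_{1,3}<-2.8884$.

For $s=3$ let $Y$ be the face-centred cubic lattice of covolume one. The atoms of $\sigma_1$ lie at $2^{1/3}\pi j$, $j\ge1$. They come from $12$, $6$ and $24$ vectors for $j=1,2,3$, and from at most $30j$ vectors in general. Summing gives $m<0.2316$.

* The first atom of $\sigma_1$ has mass below $0.2292$, and there $\phi_{3/2}<0.2816$. At all other atoms $\phi_{3/2}<0.134$.
* The dual lattice is BCC. The first atom of $\sigma_2$ lies at $\frac34 2^{2/3}\pi$ and has mass below $0.19$, and there $\phi_0<0.2184$. All other atoms lie at or beyond $2^{2/3}\pi$, where $\phi_0<0.1709$.

Therefore
$$S_3<0.2292\cdot0.2816+0.0024\cdot0.134+0.19\cdot0.2184+0.0416\cdot0.1709<0.1135,$$
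and $c_0+\frac32S_3<0.623$. ∎

## 7. Proofs of Theorem 1 and Corollary 4

**Theorem 1.** Under Haar measure, the rotation angle has density $\frac2\pi\sin^2(t/2)$ on $[0,\pi]$. In the metric whose geodesic distance is the rotation angle, SO(3) has volume $V=8\pi^2$, and $\mathcal G=VG$. Theorem 2(a) gives the coefficient
$$\frac{V^{2/3}}{4\pi}C_{1,3}=\pi^{1/3}C_{1,3},$$
with error exponent $\frac43-\frac1{21}=\frac97$.

As a submanifold of $\mathbb R^9$, SO(3) is homogeneous under left multiplication. Its volume is $V=16\sqrt2\,\pi^2$, and $|x-y|=\sqrt8\sin(t/2)$. Hence
$$J=\lim_{\eta\to0}\Big(2\pi\int_{\eta/\sqrt2}^\pi\frac{dt}{\sin(t/2)}+4\pi\log\eta\Big)=4\pi\log(4\sqrt2).$$
Multiply Theorem 2(c) by $3V/(4\pi)=12\sqrt2\,\pi$. The coefficient of $N^2$ becomes
$$3\log(4\sqrt2)-\log V+\tfrac3{4\pi}C_{3,3}=c_3,$$
and $\delta=1/9$. The numerical ranges follow from Theorem 3. ∎

**Corollary 4.** (a) By [20], $e_{\rm Jel}$ equals the periodic jellium energy. That is the limit, as $N\to\infty$, of the minimum of $\frac12\zeta_Y(1)$ over $N^{1/3}\mathbb Z^3$-periodic configurations of density one. By (21) and §5, this limit is $\frac12C_{1,3}$. Now apply Theorem 3.

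(b) Universal optimality ([21] for $d=8,24$, and [13] for $d=2$) gives $\Theta_Y(r)\ge\Theta_\Lambda(r)$ for all $r>0$ and all periodic $Y$ of density one. By (20),
$$\zeta_Y^*(s)-\zeta_\Lambda^*(s)=\int(\Theta_Y-\Theta_\Lambda)\,d\nu\ge0.\qquad∎$$

## References

1. C. Beltrán, D. Ferizović, *Approximation to uniform distribution in SO(3)*, arXiv:1901.10840.
2. C. Beltrán, V. de la Torre, F. Lizarte, *Lower bound for the Green energy of point configurations in harmonic manifolds*, arXiv:2212.12526.
3. E. H. Lieb, H. Narnhofer, *The thermodynamic limit for jellium*, J. Stat. Phys. 12 (1975).
4. G. K. Pálsson, *The Lieb–Oxford constant lies below the ion-sphere value*, arXiv:2612.12980.
5. S. Steinerberger, *A Wasserstein inequality and minimal Green energy on compact manifolds*, J. Funct. Anal. 281 (2021).
6. C. Beltrán, C. Giannitsi, D. P. Hardin, R. W. Matzke, *Asymptotics for Riesz and logarithmic energy on compact submanifolds*, arXiv:2612.00172.
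7. D. P. Hardin, E. B. Saff, B. Z. Simanek, Y. Su, *Next order energy asymptotics for Riesz potentials on flat tori*, arXiv:1511.01552.
8. M. Petrache, S. Serfaty, *Next order asymptotics and renormalized energy for Riesz interactions*, J. Inst. Math. Jussieu 16 (2017).
9. L. Bétermin, E. Sandier, *Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere*, Constr. Approx. 47 (2018).
10. A. B. J. Kuijlaars, E. B. Saff, *Asymptotics for minimal discrete energy on the sphere*, Trans. Amer. Math. Soc. 350 (1998).
11. J. S. Brauchart, D. P. Hardin, E. B. Saff, *The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere*, Contemp. Math. 578 (2012).
12. S. Steinerberger, *A set of points on the sphere with small Riesz energy*, arXiv:2607.08049.
13. OpenAI, *Universal optimality of the triangular lattice*, preprint, September 2026, github.com/openai/math.
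14. G. M. Graf, D. Schenker, *On the molecular limit of Coulomb gases*, Comm. Math. Phys. 174 (1995).
15. M. Lewin, E. H. Lieb, R. Seiringer, *Statistical mechanics of the uniform electron gas*, arXiv:1705.10676.
16. C. Cotar, M. Petrache, *Equality of the jellium and uniform electron gas next-order asymptotic terms for Coulomb and Riesz potentials*, arXiv:1707.07664.
17. H. Cohn, N. Elkies, *New upper bounds on sphere packings I*, Ann. of Math. 157 (2003).
18. H. Cohn, A. Kumar, *Universally optimal distribution of points on spheres*, J. Amer. Math. Soc. 20 (2007).
19. N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.
20. M. Lewin, E. H. Lieb, R. Seiringer, *Floating Wigner crystal with no boundary charge fluctuations*, Phys. Rev. B 100, 035127 (2019).
21. H. Cohn, A. Kumar, S. D. Miller, D. Radchenko, M. Viazovska, *Universal optimality of the $E_8$ and Leech lattices and interpolation formulas*, Ann. of Math. 196 (2022).
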